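\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Fraisse}{Fra\"{i}ss\'{e}}
\newcommand{\defn}[1]{\textbf{#1}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Uc}{\mathcal{U}}
\newcommand{\Nats}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\str}{\mathrm{Str}}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\cop}{\mathsf{copy}}
\newcommand{\test}{\mathsf{test}}

\title{Generic sampling and invariant measures on the space of models of a universal theory}
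\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ackerman, Freer, Gannon, Hanson, and Patel obtained every ergodic exchangeable $k$-uniform hypergraph from the iterated Morley product of a Borel-definable, self-commuting Keisler measure over the generic $k$-uniform hypergraph. We extend this to all countable relational languages, and to ambient structures with forbidden substructures. For three large classes of theories, every ergodic exchangeable random structure that embeds in the monster model arises from such a measure. These classes contain all countable homogeneous graphs and tournaments, the Henson digraphs, and the generic clique-free hypergraphs. The statement is false for homogeneous structures in general: it holds for all free amalgamation classes in a finite relational language if and only if the language is at most binary.
\end{abstract}

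\maketitle

\section{Introduction}

Exchangeable random structures, that is, $\Sym(\Nats)$-invariant probability measures on the space of $\Lc$-structures with universe $\Nats$, are understood largely through representation theorems. Such a theorem exhibits a sampling procedure that produces all of the ergodic measures. De Finetti's theorem does this for unary languages, and the work of Aldous \cite{Aldous}, Hoover \cite{Hoover}, and Kallenberg \cite{Kallenberg} does it for relational languages in general. Graphons \cite{Lovasz} and hypergraphons \cite{ES} give a combinatorial form of the same theory.

Model theory has a procedure of its own, the \emph{generic sampling} of Gannon and Hanson \cite{GH}, in which one takes the infinite Morley power of a Keisler measure. Ackerman, Freer, Gannon, Hanson, and Patel \cite{AFGHP} proved that over the generic $k$-uniform hypergraph this procedure produces every ergodic exchangeable $k$-uniform hypergraph. They named two problems for future work: to treat arbitrary finite relational languages, and to understand how the measures that can be produced depend on the ambient structure.

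This paper solves the first problem, for all countable relational languages. For the second, there is an obvious constraint: a generic sample embeds in the monster model. We show that this is the only constraint for a wide range of theories, and that it is not the only one in general.

\subsection{Background}

Let $T$ be a complete theory with infinite models and quantifier elimination in a countable relational language $\Lc$. Every countable complete theory with infinite models takes this form after Morleyization. Write $\str_T$ for the space of models of the universal part $T_\forall$ with universe $\Nats$. A global Keisler measure $\mu$ is \emph{excellent} if, roughly, it is Borel-definable and commutes with itself. If $\mu$ is excellent and does not concentrate on points, then its infinite Morley power $\PP_\mu$ induces an ergodic invariant measure $g_*(\PP_\mu)$ on $\str_T$.

\begin{definition}
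The theory $T$ has the \defn{sampling property} if for every ergodic $\Sym(\Nats)$-invariant measure $\nu$ on $\str_T$ there are a countable model $M$ and an $M$-excellent Keisler measure $\mu$, not concentrating on points, such that
\[ g_*(\PP_\mu)=\nu. \]
\end{definition}

In these terms, the main theorem of \cite{AFGHP} says that the theory of the generic $k$-uniform hypergraph has the sampling property.

We use two conditions on $T$. It has \defn{disjoint $n$-amalgamation} if any compatible family of models of $T_\forall$ on the proper subsets of an $n$-element set is induced by a model of $T_\forall$ on the whole set. To \defn{erase} a finite subset $J$ of a structure is to remove, from every relation, each tuple whose entries include all elements of $J$. We say that $T$ is \defn{closed under erasure} if erasing a set of size at least $2$ from a finite model of $T_\forall$ always leaves a model of $T_\forall$.

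\begin{theorem}\label{thm:A}
The theory $T$ has the sampling property in each of the following cases.
\begin{enumerate}
\item $T$ has disjoint $n$-amalgamation for all $n\ge2$.
\item $T$ is closed under erasure.
\item $T$ is NIP.
\end{enumerate}
\end{theorem}

Each of (1) and (2) contains the theorem of \cite{AFGHP}, and applies to the generic $\Lc$-structure for every countable relational $\Lc$. Case (2) is the main one. It covers the Henson graphs and digraphs and the generic clique-free hypergraphs. Case (3) is a short deduction from work of Hrushovski, Pillay, and Simon \cite{HPS}, and may be known to experts.

It is natural to expect the sampling property for all homogeneous structures, or at least for those with free amalgamation. This is false, and for free amalgamation we find the exact threshold.

\begin{theorem}\label{thm:B}
For a finite relational language $\Lc$, the following are equivalent.
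\begin{enumerate}
\item The theory of every infinite \Fraisse\ limit of a free amalgamation class of $\Lc$-structures has the sampling property.
\item Every symbol of $\Lc$ has arity at most $2$.
\end{enumerate}
\end{theorem}

In the counterexample, no Borel-definable measure samples even the infinite complete graph. Borel definability is essential to this failure, since an almost-everywhere version of the representation holds in every theory (Proposition~\ref{prop:ae}). In the other direction, ``Borel-definable'' cannot be improved to ``definable'' in Theorem~\ref{thm:A}, even over the Rado graph (Proposition~\ref{prop:definable}).

The idea of \cite{AFGHP}, which we keep, is to regard the type of a parameter over a countable base as a record of the randomness that would have produced it. Forbidden substructures create a new difficulty. In the generic triangle-free graph, a parameter can look exactly like a sampled vertex and yet have neighbors that no sample would give it. Attaching a new vertex by independent coin flips may then create a triangle. A Keisler measure must avoid this for \emph{all} finite sets of parameters, and not only for almost all. Our proof of Theorem~\ref{thm:A}(2) runs as follows.
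\begin{enumerate}
\item Starting from an Aldous--Hoover--Kallenberg representation of $\nu$, we build a countable base set of \emph{markers} (Definition~\ref{def:Phi}).
\item Some markers erase sets according to the digits of their random labels. This allows the labels to be read from types, wherever they are needed (Lemma~\ref{lem:read}).
\item A new point is attached to a finite set of parameters using the labels that are read. The coin flips are indexed by these labels, and sets with atypical types receive no relations (Definition~\ref{def:rule}).
\item Other markers imitate the new point. One of them does so on all relevant sets at once, which proves consistency (Proposition~\ref{prop:consistent}).
\item The resulting measure commutes with itself and samples $\nu$ (Lemma~\ref{lem:symmetric}; Theorem~\ref{thm:erasure}).
\end{enumerate}

Step (4) is related to the use of density points in the removal lemmas of Elek and Szegedy \cite{ES} and of Coregliano and Razborov \cite{CR}. There one may correct a structure on a null set, whereas here the relations among the parameters are given. Filling in a random structure one subset at a time, as in our proof of Theorem~\ref{thm:A}(1), is a familiar use of disjoint amalgamation \cite{CT,Kruckman}. Invariant measures on the Henson graphs were first constructed by Petrov and Vershik \cite{PV}. Keisler measures that are invariant over $\emptyset$, a much more restrictive condition than ours, are studied by Albert \cite{Albert} and by Braunfeld, Jahel, and Marimon \cite{BJM}.

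Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:amalg} proves cases (1) and (3) of Theorem~\ref{thm:A}, and Section~\ref{sec:erasure} proves case (2). Section~\ref{sec:counter} gives the counterexamples. We do not characterize all theories with the sampling property; see Question~\ref{q:binary}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\Lc$ and $T$ are as in the introduction, all arities are positive, and $\Uc$ is a monster model of $T$. We put $\Nats=\{1,2,\dots\}$ and $[n]=\{1,\dots,n\}$. A structure is a model of $T_\forall$ exactly when its finite substructures embed in $\Uc$, and every small model of $T_\forall$ embeds in $\Uc$.

\subsection{Keisler measures}

A Keisler measure over $A$ in variables $\bar x$ is a finitely additive probability measure on $\Lc_{\bar x}(A)$. We identify it with a regular Borel probability measure on $S_{\bar x}(A)$. It is \defn{global} if $A=\Uc$.

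\begin{definition}
Let $\mu(x)$ be a global Keisler measure and let $A\subseteq\Uc$ be small.
\begin{enumerate}
\item $\mu$ is \defn{$A$-invariant} if, for each $\Lc(A)$-formula $\varphi(x,\bar y)$, the value $\mu(\varphi(x,\bar b))$ depends only on $\tp(\bar b/A)$. This gives a function $F^\varphi_\mu\colon S_{\bar y}(A)\to[0,1]$.
\item Such a $\mu$ is \defn{Borel-definable} (respectively, \defn{definable}) over $A$ if every $F^\varphi_\mu$ is Borel (respectively, continuous).
\item If $\mu$ is Borel-definable over $A$ and $\eta(\bar y)$ is global, their \defn{Morley product} is given by
\[ (\mu\otimes\eta)(\varphi(x,\bar y))=\int_{S_{\bar y}(A')}F^\varphi_\mu\,d\eta. \]
Here $A'\supseteq A$ is any small set containing the parameters of $\varphi$; it need not be a model \cite[Section 1]{CGH}.
\item We put $\mu^{(1)}=\mu(x_1)$ and $\mu^{(n+1)}=\mu(x_{n+1})\otimes\mu^{(n)}$. The union of these measures is $\PP_\mu$.
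\item For a small model $M$, the measure $\mu$ is \defn{$M$-excellent} if its Morley powers are Borel-definable over $M$ and independent of bracketing, and $\mu(x)\otimes\mu(y)=\mu(y)\otimes\mu(x)$.
\item $\mu$ \defn{does not concentrate on points} if $\mu(x=a)=0$ for all $a\in\Uc$.
\end{enumerate}
\end{definition}

\begin{fact}[{\cite[Theorem 2.13]{CGH}}]\label{fact:CGH}
In a countable theory, the measures that are Borel-definable over a given countable set are closed under the Morley product, and the product is associative on them.
\end{fact}

So a self-commuting measure that is Borel-definable over a countable set $A$ is $M$-excellent for every countable model $M\supseteq A$.

\subsection{Space of labeled structures}

Let $\str_\Lc$ be the compact space of $\Lc$-structures on $\Nats$, so that $\str_T$ is a closed subspace. An invariant probability measure on $\str_\Lc$ is \defn{ergodic} if every almost surely invariant Borel set has measure $0$ or $1$. The ergodic measures are the extreme invariant measures (see \cite[Section 1.1]{AFKP}). Hence, if an ergodic $\nu$ is an average of invariant measures, almost all of them equal $\nu$.

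A type $p$ of distinct elements $(x_i)_{i\in\Nats}$ determines a structure $g(p)\in\str_T$, in which $R(i_1,\dots,i_r)$ holds if and only if $R(x_{i_1},\dots,x_{i_r})\in p$. The following is \cite[Theorem 4.16]{GH} together with \cite[Section 3]{AFGHP}. The arguments there do not need $\Lc$ to be finite.

\begin{fact}\label{fact:converse}
If $\mu$ is $M$-excellent and does not concentrate on points, then $g_*(\PP_\mu)$ is invariant and ergodic.
\end{fact}

\subsection{Extension rules}

Let $A\subseteq\Uc$ be countable. A \defn{structure over $A$} is an $\Lc$-structure on $A\sqcup C$, with $C$ finite, that agrees with $\Uc$ on $A$.

\begin{definition}
An \defn{extension rule} over $A$ assigns to each $N\models T_\forall$ over $A$ a random model of $T_\forall$ on $N\sqcup\{x\}$ extending $N$. Its law must be a Borel function of $N$, must respect isomorphisms fixing $A$ pointwise, and must commute with passing to substructures containing $A$. The rule is \defn{symmetric} if, for every $N$, the law of the structure obtained by adding $y$ and then $x$ is invariant under exchanging $x$ and $y$.
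\end{definition}

\begin{lemma}\label{lem:rule}
An extension rule over $A$ determines a global measure $\mu$ that is Borel-definable over $A$ and does not concentrate on points. For finite $C$, the restriction of $\mu^{(n)}$ to $A\cup C$ is the law obtained by applying the rule $n$ times to $A\cup C$. If the rule is symmetric, then $\mu$ is $M$-excellent for every countable model $M\supseteq A$.
\end{lemma}

\begin{proof}
By quantifier elimination, a model of $T_\forall$ extending $A\cup C$ by one point is the same thing as a type over $A\cup C$ that is not realized in $A\cup C$. So the rule gives compatible measures on the spaces $S_x(A\cup C)$. Their union $\mu$ is $A$-invariant and does not concentrate on points. Partition $S_{\bar y}(A)$ into countably many Borel sets according to the equalities among the $y_i$ and the elements of $A$. Each $F^\varphi_\mu$ is Borel on each piece, by hypothesis. The description of $\mu^{(n)}$ follows by induction, computing the Morley product over $A\cup C$. Symmetry of the rule then says that $\mu$ commutes with itself, and Fact~\ref{fact:CGH} applies.
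\end{proof}

\begin{remark}
If $T$ is $\aleph_0$-categorical, then every countable model contains a copy of $A$. For such theories, the model $M$ in all of our positive results can therefore be prescribed in advance, as it is in \cite{AFGHP}.
\end{remark}

\section{Disjoint amalgamation, NIP, and generic sampling}\label{sec:amalg}

In this section the base set is itself a sample. Fix an ergodic invariant measure $\nu$ on $\str_T$ and a set $B=\{b_1,b_2,\dots\}$ disjoint from $\Nats$. Take a random structure on $B\cup\Nats$ with law $\nu$, transported along any bijection. For finite $I\subseteq\Nats$, let $\tau_I$ be its substructure on $B\cup I$, and put $\partial\tau_I=(\tau_{I'})_{I'\subsetneq I}$.

Let $\lambda^t$ be the conditional law of the whole structure given $\tau_\emptyset=t$. For almost every $t$ it is invariant under permutations of $\Nats$. Its marginals on $\Nats$ average to $\nu$, so by ergodicity
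\begin{equation}\label{eq:marginal}
\text{for almost every $t$, the marginal of $\lambda^t$ on $\Nats$ is $\nu$.}
\end{equation}

\subsection{Disjoint amalgamation}

The following lemma is a standard step in proofs of the Aldous--Hoover--Kallenberg theorem; compare \cite[Chapter 7]{Kallenberg} and \cite{Austin}.

\begin{lemma}\label{lem:CI}
For $I\ne\emptyset$, the structure $\tau_I$ is conditionally independent of $(\tau_{I'})_{I'\not\supseteq I}$ given $\partial\tau_I$.
\end{lemma}

\begin{proof}
The family $(\tau_{I'})_{I'\not\supseteq I}$ generates the same $\sigma$-algebra $\mathcal G$ as the atomic statements about tuples that omit some element of $I$. Let $h$ be a function of finitely many atomic statements about $B_0\cup I$, where $B_0\subseteq B$ is finite. Choose an injection $\iota\colon B\cup\Nats\to B\cup I$ fixing $B_0\cup I$ pointwise. Let $\mathcal G'$ be generated by the images under $\iota$ of the statements generating $\mathcal G$. Then $\mathcal G'\subseteq\sigma(\partial\tau_I)\subseteq\mathcal G$. By exchangeability, $\EE[h\mid\mathcal G']$ and $\EE[h\mid\mathcal G]$ have the same $L^2$ norm. They are projections onto nested subspaces, so they are equal. Hence $\EE[h\mid\mathcal G]=\EE[h\mid\partial\tau_I]$.
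\end{proof}

\begin{theorem}\label{thm:DAP}
If $T$ has disjoint $n$-amalgamation for all $n\ge2$, then $T$ has the sampling property.
\end{theorem}

\begin{proof}
For a nonempty finite set $I$ disjoint from $B$, let $\mathcal Y_I$ be the space of models of $T_\forall$ on $B\cup I$. Let $\partial\mathcal Y_I$ be the space of compatible families of models of $T_\forall$ on the sets $B\cup I'$, for $I'\subsetneq I$. The restriction map $\partial\colon\mathcal Y_I\to\partial\mathcal Y_I$ is onto. Indeed, a compatible family specifies the structure on each finite set not containing $I$, and disjoint amalgamation fills in the other finite sets by induction on their size. (If $I$ is a singleton, begin by giving it any one-point structure that embeds in $\Uc$.) As a continuous surjection of compact metrizable spaces, $\partial$ has a Borel section.

Take a regular conditional law $Q_I(\cdot\mid s)$ of $\tau_I$ given $\partial\tau_I=s$. It concentrates on $\partial^{-1}(s)$ for almost every $s$. Using the section on the exceptional set, we arrange this for every $s\in\partial\mathcal Y_I$. Now average $Q_I$ over the permutations of $I$, and transport it to all sets of the same size. By exchangeability the kernels $Q_I$ are still versions of the conditional laws, and they now commute with all bijections of index sets.

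By Lemma~\ref{lem:CI}, for almost every $t$ the measure $\lambda^t$ is obtained by starting with $t_\emptyset=t$ and successively drawing $t_I$ from $Q_I(\cdot\mid\partial t_I)$, in any order extending inclusion. Fix such a $t$ that also satisfies \eqref{eq:marginal}, and embed $(B,t)$ in $\Uc$.

Given $N\models T_\forall$ over $B$ with universe $B\sqcup C$, let $t_I$ be its substructure on $B\cup I$ for $I\subseteq C$. Draw $t_I$ from $Q_I(\cdot\mid\partial t_I)$ for the sets $I\subseteq C\cup\{x\}$ that contain $x$, in any order extending inclusion, and return $t_{C\cup\{x\}}$. Each draw depends only on the draws for smaller sets, so this is an extension rule.

Applying it $n$ times draws $t_I$ from $Q_I(\cdot\mid\partial t_I)$ once for each $I\subseteq C\cup\{x_1,\dots,x_n\}$ with $I\not\subseteq C$. The resulting law does not depend on the order of the draws. Taking $n=2$ shows that the rule is symmetric. Taking $C=\emptyset$ shows that the measure $\mu$ of Lemma~\ref{lem:rule} satisfies $\PP_\mu|_B=\lambda^t$. So $g_*(\PP_\mu)=\nu$.
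\end{proof}

\begin{corollary}
Let $\Lc$ be any countable relational language, and let $T$ be the model completion of the empty $\Lc$-theory. The ergodic invariant measures on $\str_\Lc$ are exactly the measures $g_*(\PP_\mu)$, where $\mu$ is excellent over a countable model of $T$ and does not concentrate on points.
\end{corollary}

\begin{proof}
Here $\str_T=\str_\Lc$, and disjoint $n$-amalgamation is trivial. Apply Theorem~\ref{thm:DAP} and Fact~\ref{fact:converse}.
\end{proof}

\subsection{NIP theories}

We first prove a weak representation theorem that needs no hypothesis on $T$.

\begin{proposition}\label{prop:ae}
There are an embedding of $B$ in $\Uc$, a global measure $\mu$ that is finitely satisfiable in $B$ and does not concentrate on points, and an exchangeable measure $\lambda$ on $S_{(x_i)_{i\in\Nats}}(B)$ with $g_*(\lambda)=\nu$, with the following property. For every $n\ge0$ and every $\Lc(B)$-formula $\varphi(x_{n+1};x_1,\dots,x_n)$, the function $F^\varphi_\mu$ agrees $\lambda$-almost everywhere with a Borel function, and $\lambda(\varphi)=\int F^\varphi_\mu\,d\lambda$.
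\end{proposition}

\begin{proof}
Let $\varphi$ be quantifier-free, and let $\chi(v)$ be the indicator of the event $\varphi(v;1,\dots,n)$ in the random structure on $B\cup\Nats$. After omitting the parameters of $\varphi$, the sequence $(\chi(b_i))_i$ is exchangeable. So $Y_\varphi=\lim_m\frac1m\sum_{i\le m}\chi(b_i)$ exists almost surely. If $h$ depends on finitely many atomic statements in $\tau_{[n]}$, then $\EE[h\,\chi(n+1)]=\EE[h\,\chi(b_i)]$ for all large $i$. It follows that $Y_\varphi=\EE[\chi(n+1)\mid\tau_{[n]}]$.

Fix a typical $t$, so that $\lambda=\lambda^t$ is exchangeable, satisfies \eqref{eq:marginal}, and satisfies these conclusions for all $\varphi$. Embed $(B,t)$ in $\Uc$. Let $\mu$ be the limit of the global measures $\frac1m\sum_{i\le m}\delta_{b_i}$ along a nonprincipal ultrafilter. Then $F^\varphi_\mu=Y_\varphi$ wherever the latter exists, and the proposition follows.
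\end{proof}

\begin{fact}[{\cite[Section 1 and Theorem 3.2]{HPS}}]\label{fact:HPS}
Suppose that $T$ is NIP and $\mu$ is finitely satisfiable in a small set $B$. Then $\mu$ is Borel-definable over $B$. If $\PP_\mu|_B$ is invariant under permutations of the variables, then $\mu$ is generically stable, and in particular commutes with itself.
\end{fact}

\begin{theorem}\label{thm:NIP}
If $T$ is NIP, then $T$ has the sampling property, witnessed by generically stable measures.
\end{theorem}

\begin{proof}
Take $\mu$ and $\lambda$ from Proposition~\ref{prop:ae}. By Fact~\ref{fact:HPS}, $\mu$ is Borel-definable over $B$. The integral formula then gives $\PP_\mu|_B=\lambda$, by induction on the number of variables. Now apply Facts~\ref{fact:HPS} and~\ref{fact:CGH}.
\end{proof}

\section{Forbidden substructures and the erasure representation theorem}\label{sec:erasure}

Throughout this section, $T$ is closed under erasure and $\nu$ is an ergodic invariant measure on $\str_T$. A \defn{fact on $J$} is a statement $R(\bar v)$, with $R\in\Lc$, whose set of entries is exactly $J$. The set $J$ is \defn{occupied} if some fact on $J$ holds. Thus erasing $J$ makes all supersets of $J$ unoccupied and changes nothing else.

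\subsection{Labels and markers}

Give $\Omega=2^{\Nats}$ the fair coin-flipping measure, and write $s|n$ for the first $n$ digits of $s\in\Omega$. A \defn{labeling} of a set $X$ assigns an element of $\Omega$ to each finite subset of $X$, including $\emptyset$. A random labeling is \defn{uniform} if its values are independent and have the fair coin-flipping distribution. We use the Aldous--Hoover--Kallenberg theorem in the following form.

\begin{fact}[{\cite[Theorem 7.22 and Lemma 7.35]{Kallenberg}; see also \cite[Section 2]{AFKP}}]\label{fact:AHK}
There is a Borel assignment of an $\Lc$-structure $f(\zeta)$ on $X$ to each labeling $\zeta$ of a countable set $X$. It commutes with bijections and with restriction to subsets, and it does not depend on $\zeta(\emptyset)$. If $\zeta$ is a uniform labeling of $\Nats$, then $f(\zeta)$ has law $\nu$.
\end{fact}

Fix a set $A$ of \defn{markers}, ordered like $\Nats$. All other points are \defn{ordinary}. Give each marker one of the following countably many \defn{tasks}, using every task infinitely often:
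\begin{itemize}
\item $\mathsf{idle}$;
\item $\cop(n,h)$, where $n\in\Nats$ and $h\colon2^n\to2^n$;
\item $\test(K,k,i,e)$, where $K\subseteq A$ is finite, $k,i\in\Nats$, and $e\in\{0,1\}$.
\end{itemize}

\begin{definition}\label{def:Phi}
Let $\zeta$ be a labeling of a finite set $X$ of markers and ordinary points. Go through the markers $a\in X$ from last to first, performing their tasks on the current labels as follows.
\begin{itemize}
\item $\mathsf{idle}$: do nothing.
\item $\cop(n,h)$: for each $J\subseteq X\setminus\{a\}$, with current label $s$, replace the first $n$ digits of the label of $J\cup\{a\}$ by $h(s|n)$.
\item $\test(K,k,i,e)$: flag $J\cup\{a\}$ for each $k$-element set $J\subseteq X\setminus\{a\}$ such that $\{b\in J\cap A: b<a\}=K$ and the $i$th digit of the current label of $J$ differs from $e$.
\end{itemize}
Finally, apply $f$ to the resulting labeling and erase all flagged sets. Call the result $\Phi(\zeta)$.
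\end{definition}

\begin{lemma}\label{lem:Phi}\leavevmode
\begin{enumerate}
\item $\Phi$ is Borel and commutes with restriction to subsets and with renaming ordinary points. Hence it extends to labelings of countable sets. It agrees with $f$ on sets without markers.
\item If $a$ is the last marker of $X$, then $\Phi(\zeta)$ can be computed by performing the task of $a$ and thereafter treating $a$ as an ordinary point, keeping any flags that $a$ has placed.
\item If $\zeta$ is uniform, then $\Phi(\zeta)\models T_\forall$ almost surely.
\end{enumerate}
\end{lemma}

\begin{proof}
A marker $a$ changes or flags only sets containing $a$, and what it does to a set depends only on that set and the labels of its subsets. This gives (1). No task distinguishes later markers from ordinary points, which gives (2). For (3), we may take $X$ to be finite. The tasks change only digits in a fixed finite range, so the law of the final labeling is absolutely continuous with respect to the uniform law. Applying $f$ therefore gives a model of $T_\forall$ almost surely. Flagged sets have size at least $2$, so erasing them preserves $T_\forall$.
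\end{proof}

Let $\zeta$ be a labeling of a finite set $J$, and let $u=(u_{J'})_{J'\subseteq J}$ be a further family of labels. We write $\Phi(\zeta,u)$ for the structure that $\Phi$ produces on $J\cup\{z\}$, where $z$ is a new ordinary point and each $J'\cup\{z\}$ has label $u_{J'}$.

\begin{definition}
Let $\zeta$ be a labeling of a finite set $J$.
\begin{enumerate}
\item $(J,\zeta)$ is \defn{live} if, for uniform $u$, the set $J\cup\{z\}$ is occupied in $\Phi(\zeta,u)$ with positive probability.
\item Let $N$ be a structure containing $A\cup J$. Then $(J,\zeta)$ is \defn{regular in $N$} if the following holds for every task $\cop(n,h)$ and every quantifier-free formula $\theta(z)$ with parameters in $J$. Among the markers with this task, those satisfying $\theta$ in $N$ have asymptotic density equal to the probability that $\Phi(\zeta,u)\models\theta(z)$. Here $u$ is uniform conditioned on
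\[ u_{J'}|n=h(\zeta(J')|n)\quad\text{for all }J'\subseteq J. \]
\end{enumerate}
\end{definition}

Next we explain how to read labels from a structure.

\begin{definition}
Let $\alpha$ be a labeling of $A$, let $N$ be a structure containing $A$, and let $J\subseteq N$ be finite. If $J\subseteq A$, put $\ell(J)=\alpha(J)$. Otherwise, say that $(i,e)$ is \defn{witnessed} for $J$ if there is an occupied set $Y$ with $J\subseteq Y\subseteq J\cup A$ whose last marker lies outside $J$ and has task $\test(J\cap A,|J|,i,e)$. If for each $i$ exactly one pair $(i,e)$ is witnessed, let $\ell(J)\in\Omega$ have these values $e$ as its digits. If not, $\ell(J)$ is undefined. We call $J$ \defn{legible} if $\ell(J')$ is defined for all $J'\subseteq J$.
\end{definition}

Both $\ell(J)$ and the legibility of $J$ are Borel functions of the structure on $A\cup J$.

\begin{lemma}\label{lem:read}
Let $\zeta$ be a uniform labeling of $A\sqcup\Nats$, and put $N=\Phi(\zeta)$ and $\alpha=\zeta|_A$. Almost surely $\zeta$ is injective, and the following hold for every finite $J\subseteq N$.
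\begin{enumerate}
\item If $\ell(J)$ is defined, then $\ell(J)=\zeta(J)$.
\item If $(J,\zeta|_J)$ is live, then $J$ is legible.
\item $(J,\zeta|_J)$ is regular in $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Injectivity is clear.

(1) Suppose that $Y$ witnesses $(i,e)$ for $J$, and let $a$ be its last marker. In the computation of $\Phi$ on $Y$, the marker $a$ acts first and sees the label $\zeta(J)$. If the $i$th digit of this label differed from $e$, then $J\cup\{a\}$ would be erased and $Y$ would be unoccupied. So only correct digits are witnessed.

(2) Put $K=J\cap A$. Fix $J'\subseteq J$ with $I'=J'\setminus A$ nonempty, and fix $(i,e)$. By the proof of (1), it suffices to show that $(i,e)$ is almost surely witnessed for $J'$ on the event that $J$ is live and the $i$th digit of $\zeta(J')$ is $e$.

Let $\mathcal F$ be generated by the labels of the subsets of $I'\cup K$. Let $p$ be the conditional probability, given $\mathcal F$, that $J\cup\{z\}$ is occupied, where $z\in\Nats\setminus J$. Then $p$ is the conditional expectation of the probability in the definition of liveness. So $p>0$ almost surely on the event that $J$ is live.

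Choose pairwise disjoint sets $D_1,D_2,\dots$ of markers later than all elements of $K$. Each $D_m$ consists of $|J\setminus(I'\cup K)|$ idle markers, followed by one marker with task $\test(J'\cap A,|J'|,i,e)$. Within $Y_m=I'\cup K\cup D_m$, the only set that this last marker examines is $J'$. Suppose that the $i$th digit of $\zeta(J')$ is $e$, which is an event in $\mathcal F$. Then the last marker flags nothing in $Y_m$, so by Lemma~\ref{lem:Phi}(2) the elements of $D_m$ behave in $Y_m$ as ordinary points. Given $\mathcal F$, the events ``$Y_m$ is occupied'' are therefore independent, each with probability $p$. If $p>0$, then almost surely some $Y_m$ is occupied, and it witnesses $(i,e)$ for $J'$.

(3) Condition on $\zeta|_J$. By Lemma~\ref{lem:Phi}(2), as $a$ ranges over the markers with task $\cop(n,h)$ that are later than those in $J$, the structures on $J\cup\{a\}$ are independent copies of the structure $\Phi(\zeta|_J,u)$ in the definition of regularity. Apply the strong law of large numbers.
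\end{proof}

By Fubini's theorem, we may fix a labeling $\alpha$ of $A$ such that $\Phi(\alpha)\models T_\forall$ and the conclusions of Lemma~\ref{lem:read} hold almost surely given $\zeta|_A=\alpha$. Embed $(A,\Phi(\alpha))$ in $\Uc$. For a finite set $I$ of ordinary points, let $\lambda_I$ be the law of $\Phi(\zeta)$, where $\zeta$ is a labeling of $A\cup I$ that extends $\alpha$ and is otherwise uniform. By Lemma~\ref{lem:Phi}(1),
\begin{equation}\label{eq:nu}
\text{the marginal of $\lambda_{[n]}$ on $[n]$ is the marginal of $\nu$ on $[n]$.}
\end{equation}

\subsection{Construction of the measure}

Let $N$ be a structure over $A$, and let $\Delta$ be a family of legible subsets of $N$ that is closed under taking subsets. We define a random structure $N+_\Delta x$ extending $N$ by a new ordinary point $x$. Choose independent uniform labels $\rho(s)$, one for each $s$ in the countable set $\ell(\Delta)\subseteq\Omega$.
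\begin{itemize}
\item For $J\in\Delta$, the facts on $J\cup\{x\}$ are those of $\Phi(\ell|_J,u)$, where $z=x$ and $u_{J'}=\rho(\ell(J'))$.
\item For finite $J\notin\Delta$, the set $J\cup\{x\}$ is unoccupied.
\end{itemize}
Note that sets with the same label receive the same value of $\rho$. When $\Delta$ consists of all legible sets, we write $N+x$.

The law of $N+_\Delta x$ is a Borel function of $(N,\Delta)$. To see this, enumerate the finite subsets of $N$ as $J_1,J_2,\dots$, take independent uniform labels $\rho_1,\rho_2,\dots$, and let $\rho(s)=\rho_m$ for the least $m$ with $J_m\in\Delta$ and $\ell(J_m)=s$.

\begin{lemma}\label{lem:good}
If $N$ has law $\lambda_I$, then $N+x$ has law $\lambda_{I\cup\{x\}}$. Moreover, there is a class of structures over $A$, called \defn{good}, that is closed under isomorphisms fixing $A$ pointwise, is Borel and $\lambda_I$-conull for every $I$, and is such that every good $N$ satisfies the following.
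\begin{enumerate}
\item[(G1)] The function $\ell$ is injective on the legible subsets of $N$.
\item[(G2)] For every legible $J$, the pair $(J,\ell|_J)$ is regular in $N$.
\item[(G3)] Almost surely the following holds for every legible $J\subseteq N$. Extend $\ell|_J$ to a labeling $\ell^+$ of $J\cup\{x\}$ by $\ell^+(J'\cup\{x\})=\rho(\ell(J'))$. If $J\cup\{x\}$ is legible in $N+x$, then the labeling read there is $\ell^+$. If it is not, then $(J\cup\{x\},\ell^+)$ is not live.
\item[(G4)] Every substructure of $N$ containing $A$ is good, and $N+x$ is almost surely good.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\zeta$ be a labeling of $A\cup I\cup\{x\}$ that extends $\alpha$ and is otherwise uniform. Let $N$ be the restriction of $\Phi(\zeta)$ to $A\cup I$. By Lemma~\ref{lem:read}, almost surely $\ell$ agrees with $\zeta$ on legible sets and is injective on them. The labels $\zeta(J\cup\{x\})$ are independent of $N$, so we may construct $N+x$ with $\rho(\ell(J))=\zeta(J\cup\{x\})$.

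For legible $J$, the structures $N+x$ and $\Phi(\zeta)$ then have the same facts on $J\cup\{x\}$. An illegible $J$ is not live, so almost surely $J\cup\{x\}$ is unoccupied in both. Thus $N+x=\Phi(\zeta)$ almost surely, which proves the first assertion. Applying Lemma~\ref{lem:read} to $N$ and to $N+x$, we also see that (G1)--(G3) hold for $\lambda_I$-almost every $N$.

Let $\mathcal G_0$ be the class defined by the Borel conditions (G1)--(G3). Let $\mathcal G_{r+1}$ consist of those $N\in\mathcal G_r$ such that all substructures of $N$ containing $A$ lie in $\mathcal G_r$, and $N+x\in\mathcal G_r$ almost surely. By induction and the first assertion, each $\mathcal G_r$ is Borel, conull, and closed under isomorphisms over $A$. The class $\bigcap_r\mathcal G_r$ is as required.
\end{proof}

\begin{definition}\label{def:rule}
Let $N\models T_\forall$ be a structure over $A$. A finite set $J\subseteq N$ is \defn{active} if it is legible and the substructure on $A\cup J$ is good. We put $N\oplus x=N+_\Delta x$, where $\Delta$ is the family of active sets.
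\end{definition}

By (G4), subsets of active sets are active. The structure $A$ is good, since it is the only structure over $A$ with no ordinary points, and so $\emptyset$ is active. If $N$ is good, then $N\oplus x=N+x$.

\begin{proposition}\label{prop:consistent}
The assignment $N\mapsto N\oplus x$ is an extension rule over $A$.
\end{proposition}

\begin{proof}
Whether $J$ is active, and the value of $\ell(J)$, are Borel and isomorphism-invariant functions of the structure on $A\cup J$. So the only point to check is that $N\oplus x\models T_\forall$ almost surely. Fix a finite set $X\subseteq N$ and a finite sublanguage $\Lc_0$. It suffices to show that, almost surely, the substructure on $X\cup\{x\}$ has the same $\Lc_0$-reduct as some model of $T_\forall$.

For active $J\subseteq X$, let $d_J(u)$ be the set of $\Lc_0$-facts on $J\cup\{z\}$ that hold in $\Phi(\ell|_J,u)$. This is a Borel function of $u$ with finitely many values. By (G1), the family $u^J=(\rho(\ell(J')))_{J'\subseteq J}$ is uniform. The martingale convergence theorem therefore shows that, almost surely, for all large $n$,
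\begin{equation}\label{eq:density}
\Pr\nolimits_u\bigl[\,d_J(u)=d_J(u^J)\ \bigm|\ u_{J'}|n=u^J_{J'}|n\text{ for all }J'\subseteq J\,\bigr]>1-2^{-|X|}.
\end{equation}
Fix such an outcome of $\rho$. Take $n$ so large that \eqref{eq:density} holds for all active $J\subseteq X$, and that any two distinct labels of active subsets of $X$ differ in their first $n$ digits. There is then a single function $h\colon2^n\to2^n$ with
\[ h(\ell(J)|n)=\rho(\ell(J))|n\quad\text{for all active }J\subseteq X. \]

Consider the markers $a$ with task $\cop(n,h)$. For each active $J\subseteq X$, by (G2) and \eqref{eq:density}, those $a$ for which the $\Lc_0$-facts on $J\cup\{a\}$ in $N$ are given by $d_J(u^J)$ have density greater than $1-2^{-|X|}$. There are at most $2^{|X|}$ sets $J$. So some marker $a\notin X$ has this property for all active $J\subseteq X$ simultaneously.

The substructure of $N$ on $X\cup\{a\}$ is a model of $T_\forall$. Erase $J\cup\{a\}$ from it for every inactive $J\subseteq X$. These sets have size at least $2$, because $\emptyset$ is active, so the result is still a model of $T_\forall$. No fact within $X$ changes. No fact on $J\cup\{a\}$ with $J$ active changes either, because all subsets of such a $J$ are active. After renaming $a$ as $x$, this model has the required $\Lc_0$-reduct.
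\end{proof}

\begin{lemma}\label{lem:symmetric}
The extension rule $N\mapsto N\oplus x$ is symmetric.
\end{lemma}

\begin{proof}
Let $\Delta$ be the family of active subsets of $N$. Form $N'=N\oplus y$ using $\rho$, and then form $N'\oplus x$ using $\rho'$. We may suppose that $\rho'$ is defined on all of $\ell(\Delta)\cup\rho(\ell(\Delta))$, by adding unused independent values. Almost surely, $\rho$ is injective and its values lie outside $\ell(\Delta)$. Hence the triples
\[ \bigl(\rho(s),\ \rho'(s),\ \rho'(\rho(s))\bigr),\qquad s\in\ell(\Delta), \]
are independent and uniform in $\Omega^3$.

Define a structure $N''$ on $N\cup\{x,y\}$, extending $N$, as follows. For $J\in\Delta$, give $J$ the label $s=\ell(J)$, and give $J\cup\{y\}$, $J\cup\{x\}$, and $J\cup\{x,y\}$ the three labels in the triple for $s$. Use $\Phi$ to determine the facts on these three sets. For $J\notin\Delta$, leave all three unoccupied. The law of $N''$ is invariant under exchanging $x$ and $y$. We show that $N''=N'\oplus x$ almost surely.

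By construction, the two structures have the same facts on $J\cup\{y\}$ and on $J\cup\{x\}$ for every $J$. If $J\notin\Delta$, then $J\cup\{y\}$ is inactive in $N'$, so $J\cup\{x,y\}$ is unoccupied in both.

Now let $J\in\Delta$, and let $N_J$ be the good substructure of $N$ on $A\cup J$. The restriction of $N'$ to $A\cup J\cup\{y\}$ is $N_J+y$, which is almost surely good by (G4). Apply (G3) to $N_J$. If $J\cup\{y\}$ is legible, then it is active and the labeling read on it is $\ell^+$. So the two structures have the same facts on $J\cup\{x,y\}$. If $J\cup\{y\}$ is illegible, then $J\cup\{x,y\}$ is unoccupied in $N'\oplus x$, and $(J\cup\{y\},\ell^+)$ is not live. By (G1), given $\rho$, the labels that $N''$ uses for the subsets of $J\cup\{x,y\}$ containing $x$ are independent and uniform. So $J\cup\{x,y\}$ is almost surely unoccupied in $N''$ as well.
\end{proof}

\begin{theorem}\label{thm:erasure}
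If $T$ is closed under erasure, then $T$ has the sampling property.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:consistent} and Lemmas~\ref{lem:symmetric} and~\ref{lem:rule}, the rule $N\mapsto N\oplus x$ gives a measure $\mu$ that is excellent over any countable model containing $A$ and does not concentrate on points. For $\lambda_I$-almost every $N$ we have $N\oplus x=N+x$. So Lemma~\ref{lem:good} and induction give $\mu^{(n)}|_A=\lambda_{[n]}$ for all $n$. By \eqref{eq:nu}, $g_*(\PP_\mu)=\nu$.
\end{proof}

Theorems~\ref{thm:DAP}, \ref{thm:NIP}, and~\ref{thm:erasure} together prove Theorem~\ref{thm:A}.

\begin{corollary}\label{cor:examples}
The theories of the following structures have the sampling property.
\begin{enumerate}
\item Every infinite \Fraisse\ limit of a free amalgamation class in a finite language with arities at most $2$.
\item The generic $K^{(k)}_n$-free $k$-uniform hypergraph, for $n>k\ge2$.
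\item Every countably infinite homogeneous graph or tournament.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Erasing $\{a,b\}$ from $N$ gives the free amalgam of $N\setminus\{a\}$ and $N\setminus\{b\}$ over $N\setminus\{a,b\}$. Erasing a larger set changes nothing.

(2) Erasure only deletes hyperedges.

(3) By Lachlan and Woodrow \cite{LW}, a countably infinite homogeneous graph is, up to complementation, the Rado graph, a generic $K_n$-free graph, or a disjoint union of cliques of equal size. The first two fall under (1), and the last is stable. Complementation is a quantifier-free interdefinition, so it preserves the sampling property. By Lachlan \cite{Lachlan}, the countably infinite homogeneous tournaments are $(\mathbb Q,<)$, the dense local order, and the generic tournament. The first two are NIP, and the third has disjoint $n$-amalgamation for all $n$.
\end{proof}

The next corollary extends the corresponding results of \cite{AFGHP} for graphs and hypergraphs.

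\begin{corollary}
Let $T$ be as in Theorem~\ref{thm:A}, and let $N$ be a countably infinite model of $T_\forall$. The following are equivalent.
\begin{enumerate}
\item There is an excellent measure $\mu$, not concentrating on points, such that $g_*(\PP_\mu)$ concentrates on the isomorphism class of $N$.
\item $N$ has trivial group-theoretic definable closure: the pointwise stabilizer of any finite set in $\operatorname{Aut}(N)$ fixes no further point.
\end{enumerate}
\end{corollary}

\begin{proof}
By \cite[Theorem 1.1]{AFP} and ergodic decomposition, (2) holds if and only if some ergodic invariant measure concentrates on the isomorphism class of $N$. Apply Theorem~\ref{thm:A} and Fact~\ref{fact:converse}.
\end{proof}

\section{Limits of generic sampling}\label{sec:counter}

In this section we prove Theorem~\ref{thm:B}, and then show that definable measures do not suffice for Theorem~\ref{thm:A}.

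\subsection{A free amalgamation class without the sampling property}

Let $\Lc$ be a finite relational language with a symbol of arity at least $3$. By repeating its last argument if necessary, we regard this symbol as a ternary relation $H$. Define a graph relation $E$ by letting $E(x,y)$ hold if $x\ne y$, $H(x,x,y)$, and $H(y,y,x)$. For distinct $x,u,v$, define three further relations according to which of the six orderings of $\{x,u,v\}$ satisfy $H$:
\begin{itemize}
\item $P(x,u,v)$ holds if they are exactly the three cyclic shifts of $(x,u,v)$;
\item $Z(x,u,v)$ holds if they are exactly the five orderings other than $(x,u,v)$;
\item $R(x,u,v)$ holds if $(x,u,v)$ is the only one, or if $Z(x,u,v)$ holds.
\end{itemize}
To \emph{add} $P$, $Z$, or $R$ on an unoccupied triple means to insert the corresponding three, five, or one tuples.

Let $\mathcal K$ be the class of finite $\Lc$-structures satisfying the following for all distinct $x,u,v,w$.
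\begin{enumerate}
\item[(A1)] If $P(u,v,w)$ holds and $x$ is $E$-adjacent to each of $u,v,w$, then exactly one of $R(x,u,v)$, $R(x,v,w)$, and $R(x,w,u)$ holds.
\item[(A2)] If $Z(w,u,v)$ and $E(x,w)$ hold, then $R(x,u,v)$ fails.
\end{enumerate}
In a violation of either axiom, any two of the four points lie together in some related tuple. So a violation in a free amalgam lies in one of the factors, and $\mathcal K$ is a free amalgamation class. Let $T$ be the theory of its \Fraisse\ limit.

Let $\nu_0$ be the Dirac measure at the structure on $\Nats$ whose only tuples are $H(i,i,j)$ for $i\ne j$. This structure is a complete graph for $E$, and it has no instances of $P$ or $Z$. So $\nu_0$ is an ergodic invariant measure on $\str_T$.

\begin{theorem}\label{thm:counter}
No global measure $\mu$ that is Borel-definable over a small model of $T$ satisfies $(\mu\otimes\mu)(E(x,y))=1$. In particular, $\nu_0$ does not arise by generic sampling.
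\end{theorem}

\begin{proof}
Suppose that $\mu$ is such a measure, Borel-definable over $M$. Since $E$ is irreflexive, $\mu(x=a)=0$ for all $a\in M$. By regularity, the open set of realized types in $S_1(M)$ is null. So the set
\[ G=\{q\in S_1(M): q\text{ is not realized in $M$, and }\mu(E(x,c))=1\text{ for }c\models q\} \]
has measure $1$. Fix $q\in G$, and let $D=\{a\in M:E(x,a)\in q\}$. The \emph{trace} of a pair $(u,v)$ of distinct realizations of $q$ is the set $\{a\in D:R(a,u,v)\}$.

We will construct extensions of $M$ by taking a free amalgam and adding relations on unoccupied triples. An instance of (A1) or (A2) is attached to a triple satisfying $P$ or $Z$. Apart from that triple, it mentions only edges and instances of $R$ whose last two entries lie in the triple. In each construction below, the last two entries of every new instance of $R$ are unrelated in the free amalgam. So only the axioms attached to the new instances of $P$ and $Z$ need to be checked. By quantifier elimination, the resulting structures embed in $\Uc$ over the given parameters.

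For $S\subseteq D$, freely amalgamate two realizations $u,v$ of $q$ over $M$, and add $R(a,u,v)$ for each $a\in S$. Let $r_S\in S_2(M)$ be the type of $(u,v)$, and put
\[ m(S)=\mu(R(x,u,v))\quad\text{for }(u,v)\models r_S. \]
The map $S\mapsto r_S$ is continuous, so $m\colon2^D\to[0,1]$ is Borel.

\smallskip\noindent\emph{Step 1: $m(S)+m(S')+m(S'')=1$ whenever $D=S\sqcup S'\sqcup S''$. Moreover, $\mu(R(x,u,v))=m(S)$ for every pair $(u,v)$ with trace $S$.}

Let $(u,v)$ have trace $S$. Freely amalgamate $M\cup\{u,v\}$ with a further realization $w$ of $q$, over $M$. Add $R(a,v,w)$ for $a\in S'$, add $R(a,w,u)$ for $a\in S''$, and add $P(u,v,w)$. The points adjacent to all of $u,v,w$ are exactly those of $D$, so (A1) holds. We have $(v,w)\models r_{S'}$ and $(w,u)\models r_{S''}$. Since $q\in G$, the measure $\mu$ concentrates on the common neighbors of $u,v,w$. So (A1) gives
\[ \mu(R(x,u,v))+m(S')+m(S'')=1. \]
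Taking $(u,v)\models r_S$ gives the first claim, and comparing the two equations gives the second.

\smallskip\noindent\emph{Step 2: $m(S)=0$ whenever $|S|\le1$.}

We first find $w$ with $\mu(E(x,w))=1$ that is adjacent to no element of $S$. If $S=\emptyset$, take $w\models q$. If $S=\{a\}$ and $\mu(E(x,a))=1$, take $w=a$. If $S=\{a\}$ and $\mu(E(x,a))<1$, then some type in $G$ contains $\neg E(x,a)$, and we let $w$ realize it.

Freely amalgamate $M\cup\{w\}$ and two further realizations $u,v$ of $q$, over $M$. Add $Z(w,u,v)$, and add $R(a,u,v)$ for $a\in S\setminus\{w\}$. Axiom (A2) holds by the choice of $w$. The pair $(u,v)$ has trace $S$, because $Z$ implies $R$. The measure $\mu$ concentrates on the common neighbors of $u,v,w$, so (A2) gives $\mu(R(x,u,v))=0$. By Step 1, $m(S)=0$.

\smallskip
By Steps 1 and 2, $m$ is a Borel, finitely additive probability measure on the power set of $D$ that vanishes on singletons. A classical category argument shows that there is no such measure. Indeed, $m$ is invariant under finite changes to its argument. By the topological zero-one law \cite[Theorem 8.46]{Kechris}, it is equal to a constant $c$ on a comeager subset of $2^D$. For $j\in\{2,3\}$, the maps $j^D\to2^D$ sending an ordered partition to one of its parts are continuous and open. So there is a partition of $D$ into $j$ parts that all lie in this comeager set. Then $2c=1$ and $3c=1$, a contradiction.
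\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Corollary~\ref{cor:examples}(1) shows that (2) implies (1). Theorem~\ref{thm:counter} gives the converse.
\end{proof}

Free amalgamation already gives closure under erasing sets of size exactly $2$. So Theorem~\ref{thm:counter} also shows that the hypothesis of Theorem~\ref{thm:erasure} cannot be restricted to such sets.

\subsection{Definable measures}

\begin{proposition}\label{prop:definable}
Over the Rado graph, some ergodic exchangeable graph is not of the form $g_*(\PP_\mu)$ for any definable measure $\mu$.
\end{proposition}

\begin{proof}
Independently give each vertex a uniform label $s\in\Omega$ with probability $\frac12$, or the label $n\in\Nats$ with probability $2^{-n-1}$. Join a vertex labeled $s$ to a vertex labeled $n$ if the $n$th digit of $s$ is $1$, and add no other edges. Almost surely, the graph has an independent set $\bigsqcup_nV_n$ with every $V_n$ infinite, and with the following property. The common neighborhood of two vertices of this set has asymptotic density $\frac14$ if they lie in the same $V_n$, and $\frac18$ otherwise.

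Suppose that a definable measure $\mu$ samples this graph. Since the language is countable, $\mu$ is definable over a countable model $M$. Write $E$ for the edge relation, and put $d(c,c')=\mu(E(x,c)\wedge E(x,c'))$. By continuity, there is a finite $M_0\subseteq M$ such that the values of $d$ on any two pairs with the same type over $M_0$ differ by less than $\frac18$.

Under $\PP_\mu$, given the type of $x_1,\dots,x_{k-1}$ over $M$, the point $x_k$ is a common neighbor of $x_i$ and $x_j$ with probability $d(x_i,x_j)$, for $i<j<k$. So $d(x_i,x_j)$ is almost surely the density of their common neighborhood. By the pigeonhole principle there are distinct $c,c'\in V_n$ and $c''\in V_{n'}$, with $n\ne n'$, that all have the same type over $M_0$. By quantifier elimination, $(c,c')$ and $(c,c'')$ have the same type over $M_0$. But $d(c,c')=\frac14$ and $d(c,c'')=\frac18$, a contradiction.
\end{proof}

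Our results do not decide the binary case in the absence of free amalgamation.

\begin{question}\label{q:binary}
Does the theory of every countably infinite homogeneous structure in a finite binary language have the sampling property? In particular, does the theory of the generic partial order have it?
\end{question}

\end{document}
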